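# The local structure of totally disconnected groups with an expansive automorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner and Willis classified the simple totally disconnected contraction groups and split every such contraction group into a torsion factor and nilpotent $p$-adic factors. We extend both theorems, in the local form that is then necessary, from contractive to arbitrary expansive automorphisms. The main step shows that a group with an expansive automorphism has an open nilpotent subgroup if its two contraction groups are nilpotent.

## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact group and $\alpha$ is a bicontinuous automorphism. Put $\operatorname{con}(\alpha)=\{g:\alpha^n(g)\to1\text{ as }n\to\infty\}$. The automorphism is *contractive* if $\operatorname{con}(\alpha)=G$. It is *expansive* if $\bigcap_{n\in\mathbb Z}\alpha^n(U)=1$ for some identity neighbourhood $U$. Contractive automorphisms are expansive.

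### Known results

For contractive $\alpha$, Glöckner and Willis proved a Jordan–Hölder theorem and the following results, which we use.

- **(A)** [GW1, Theorem A] The simple contraction groups are $F^{(-\mathbb N)}\times F^{\mathbb N_0}$ with the shift, for $F$ finite simple, and $\mathbb Q_p^d$ with an irreducible contractive linear map.
- **(B)** [GW1, Theorem B] $G=\operatorname{tor}(G)\times\operatorname{div}(G)$ with closed $\alpha$-stable factors. The first has finite exponent. The second is a finite product of torsion-free nilpotent $p$-adic Lie groups.
- **(C)** [GW3] If $G$ has an open pro-$p$ subgroup, then $G$ is nilpotent.

See [GW2] for refinements of (B), and [Be] for a shorter proof of (C).

For expansive $\alpha$, compact groups are treated in [Ki1, Wi], the dynamics up to topological conjugacy in [Ki2], and groups with a non-trivial identity component in [Sh]. The strongest general algebraic results I know in the totally disconnected case are due to Glöckner and Raja [GR]:

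- $G$ has a finite $\alpha$-stable subnormal series whose factors are discrete, abelian or topologically perfect. The abelian factors are identified, but the perfect ones are not classified.
- The closure of $\operatorname{con}(\alpha)$ splits as in (B).
- A Lie group over a local field with an analytic expansive automorphism has nilpotent Lie algebra. A linear $p$-adic one has an open $\alpha$-stable nilpotent subgroup.

Outside these special classes, this leaves open how $\operatorname{con}(\alpha)$ and $\operatorname{con}(\alpha^{-1})$ interact, and hence what the compact open subgroups of $G$ are.

### New results

Two subgroups are *commensurate* if their intersection has finite index in both. An *$\alpha$-subgroup* is a compact subgroup $H$ commensurate with $\alpha(H)$. In the three theorems below, $\alpha$ is any expansive automorphism of $G$.

**Theorem 1.**

(a) If $\operatorname{con}(\alpha)$ and $\operatorname{con}(\alpha^{-1})$ are nilpotent, then $G$ has an open nilpotent subgroup.

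(b) In general, every compact pro-$p$ subgroup of $G$ is virtually nilpotent.

**Theorem 2.** There are a compact open subgroup $V$ and a series of $\alpha$-subgroups
$$1=H_0\lhd H_1\lhd\dots\lhd H_n=V$$
in which each $H_i/H_{i-1}$ is isomorphic to a compact open subgroup of a simple contraction group $(S_i,\beta_i)$ from (A). Under this isomorphism, $\alpha$ induces $\beta_i$ or $\beta_i^{-1}$ near the identity. The $S_i$ are the composition factors of $\operatorname{con}(\alpha)$ together with those of $\operatorname{con}(\alpha^{-1})$, taken in their locally compact topologies (see §2).

**Theorem 3.** $G$ has a compact open subgroup
$$T\times D_{p_1}\times\dots\times D_{p_k},$$
where $T$ is locally finite of finite exponent and each $D_p$ is a torsion-free nilpotent $p$-adic analytic pro-$p$ group.

**Corollary 4.** A Lie group over a non-archimedean local field of any characteristic has an open nilpotent subgroup if it admits an expansive automorphism, analytic or not. No non-discrete, compactly generated, topologically simple, totally disconnected locally compact group admits an expansive automorphism.

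Theorems 2, 3 and 1 extend (A), (B) and (C) respectively. For contractive $\alpha$, the local structure determines $G$. In general only local conclusions are possible. For example, take the HNN extension of $V=\mathbb Z_3^2$ along $(x,y)\mapsto(3x,y/3)$, with $V$ open. Conjugation $\alpha$ by the stable letter is expansive. Every $\alpha$-stable open subgroup contains $V$ and $\alpha(V)$, and hence a non-abelian free group.

Expansiveness cannot be dropped from Theorem 1(a), as conjugation by $\operatorname{diag}(p,p^{-1})$ on $\mathrm{SL}_2(\mathbb Q_p)$ shows.

The core of the paper is §4. There the action of the stable group on the unstable group produces a function that cannot exist in a minimal simple counterexample.

## 2. Boxes

Let $\alpha$ be expansive. A *box* is a compact open subgroup $V$ with $\bigcap_{n\in\mathbb Z}\alpha^n(V)=1$ and $V=AB$, where
$$A=\bigcap_{n\ge0}\alpha^{-n}(V),\qquad B=\bigcap_{n\ge0}\alpha^n(V).$$
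Boxes exist by [GR, Lemma 1.1]. Note that $A\cap B=1$.

For $i,j\in\mathbb Z$ put $A_i=\alpha^i(A)$ and $B_j=\alpha^{-j}(B)$. Both sequences decrease to $1$. The groups
$$\mathcal A=\bigcup_iA_i=\operatorname{con}(\alpha),\qquad \mathcal B=\bigcup_jB_j=\operatorname{con}(\alpha^{-1})$$
always carry the topologies in which $A$ and $B$ are compact and open. They are then locally compact contraction groups for $\alpha$ and $\alpha^{-1}$ (Siebert; see [GR, §2]). Replacing $\alpha$ by $\alpha^{-1}$ interchanges $A$ and $B$.

For $n\ge0$, the group $\bigcap_{k=0}^n\alpha^k(V)$ contains $B$ and meets $A$ in $A_n$. Hence, for $i+j\ge0$,
$$V_{i,j}:=\bigcap_{k=-j}^i\alpha^k(V)=A_iB_j=B_jA_i.$$
The groups $V_k:=V_{k,k}$ are boxes and form a base at $1$. For a closed subgroup $H$ we write $H_k=H\cap V_k$. To *shrink* $V$ is to replace it by some $V_k$, and each subgroup $H$ under discussion by $H_k$.

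The index count in the next lemma is modelled on [GW1, Proposition 3.1].

**Lemma 2.1.** Let $H$ be a compact subgroup containing an open subgroup of $\alpha(H)$ or of $\alpha^{-1}(H)$. Then $H$ is an $\alpha$-subgroup, and for all large $i,j$,
$$H\cap V_{i,j}=(H\cap A_i)(H\cap B_j),\quad \alpha(H\cap A_i)=H\cap A_{i+1},\quad \alpha(H\cap B_{j+1})=H\cap B_j.$$

*Proof.* By symmetry consider the first case. Put $H_{i,j}=H\cap V_{i,j}$ and $e(i,j)=[H_{i,j}:H_{i,j+1}]$. For large $i,j$ we have $\alpha(H_{i,j+1})\le H_{i+1,j}$, so
$$e(i,j+1)\le e(i+1,j)\le e(i,j).$$
Thus $e(i,j)$ is a constant $e$ for large $i,j$. Comparing indices gives $H_{i,j}=H_{i',j}H_{i,j'}$ for $i'\ge i$ and $j'\ge j$. Letting $i',j'\to\infty$ gives the factorization, by compactness.

It follows that $[H\cap B_j:H\cap B_{j+1}]=e$. So the closed subgroups $\alpha(H\cap B_{j+1})\le H\cap B_j$ have images of the same size in every $B_j/B_m$, and they are equal.

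Finally, $\alpha(H\cap A_i)\le H\cap A_{i+1}$ shows that the indices $[H\cap A_i:H\cap A_{i+1}]$ are eventually non-decreasing. They are bounded by $[A:A_1]$, so they are eventually constant, and the same count gives equality. ∎

For an $\alpha$-subgroup $H$ define
$$\sigma(H)=[H\cap A_i:H\cap A_{i+1}]\,[H\cap B_i:H\cap B_{i+1}]\qquad(i\text{ large}).$$
Then $\sigma(H)=1$ exactly when $H$ is finite. If $H\le H'$, then $\sigma(H)\le\sigma(H')$, with equality exactly when $H$ is open in $H'$. Finite intersections of $\alpha$-subgroups are $\alpha$-subgroups.

Call $H\le V$ *adapted* if the formulas of Lemma 2.1 hold for all $i,j\ge0$. Shrinking makes any $\alpha$-subgroup adapted.

If $H$ is adapted, the isomorphism $\alpha:AB_1\to A_1B$ restricts to an isomorphism between open subgroups of $H$. If also $H\lhd V$, it induces one between open subgroups of $V/H$, and the images of $A$ and $B$ in $V/H$ meet trivially. In either case form the HNN extension along this isomorphism, with the base group open. The base group is then a box for conjugation by the stable letter. Its two factors are $H\cap A$ and $H\cap B$, or the images of $A$ and $B$. We therefore regard $H$ and $V/H$ as boxes. We have $\sigma(V)=\sigma(H)\sigma(V/H)$, which permits induction on $\sigma$.

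**Lemma 2.2.** Let $H$ be an $\alpha$-subgroup.

(a) For large $k$, the centralizers $C_V(H_k)$ are mutually commensurate $\alpha$-subgroups. In particular, $Z(H_k)$ is an $\alpha$-subgroup.

(b) If $H$ is virtually nilpotent and $R\lhd H$ is closed and infinite, then $R\cap Z(H_k)$ is infinite for large $k$.

*Proof.* (a) For large $k$, the groups $C^k=C_G(H\cap A_k)$ satisfy $\alpha^{-1}(C^k)=C^{k-1}\le C^k$. By Lemma 2.1, the groups $C^k\cap V$ are commensurate $\alpha$-subgroups. Argue likewise for $H\cap B_k$ and intersect.

(b) Let $c$ be least such that $[R_k,H_k,\dots,H_k]=1$, with $c$ copies of $H_k$, for some $k$. For every $k'\ge k$, the corresponding commutator of $R_{k'}$ with $c-1$ copies of $H_{k'}$ is a non-trivial subgroup of $R\cap Z(H_k)\cap V_{k'}$. ∎

### The action on $B$

For $i+j\ge0$, the group $V_{i,j}$ acts on $V_{i,j}/A_i\cong B_j$. We write this action as $v\triangleright b$. It permutes the left cosets of $B_m$ for each $m\ge j$, and $B_j$ acts by left translation.

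For $a\in A_i$ and $b\in B_j$, define $a\triangleleft b\in A_i$ and the *displacement* $\delta(a,b)\in B_j$ by
$$ab=(a\triangleright b)(a\triangleleft b),\qquad \delta(a,b)=b^{-1}(a\triangleright b).$$
These operations do not depend on $i,j$, and they commute with $\alpha$. With $x^y=y^{-1}xy$, we have
$$a\triangleright(bb')=(a\triangleright b)\big((a\triangleleft b)\triangleright b'\big),\tag{1}$$
$$\delta(a,bb')=\delta(a,b)^{b'}\,\delta(a\triangleleft b,b').\tag{2}$$
If $a,z\in A_i$ commute as permutations of $B_j$, applying (1) to $z\triangleright(b\,\delta(a,b))$ gives
$$\delta(a,z\triangleright b)=(z\triangleleft b)\triangleright\delta(a,b).\tag{3}$$

For $l\ge0$ let
$$\psi(l)=\sup\{m\ge0: A_l\text{ acts trivially on }B/B_m\}.$$
This function is non-decreasing, and it tends to infinity by continuity of the action. Applying a power of $\alpha$ gives
$$\delta(A_i,B_j)\subseteq B_{j+m}\iff m\le\psi(i+j).\tag{4}$$

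**Lemma 2.3.** Suppose that $\psi$ is finite-valued. For every $c\ge0$ there is $l\ge0$ with $\delta(A_l,B_c)\not\subseteq B_{\psi(l)+\psi(\psi(l))}$.

*Proof.* Otherwise (4) gives $c+\psi(l+c)\ge\psi(l)+\psi(\psi(l))$ for all $l$. Then $\psi(l+c)-\psi(l)\to\infty$, so $\psi(l)\ge l+c$ for large $l$. For such $l$ we get $\psi(\psi(l))\ge\psi(l+c)$, and hence $\psi(l)\le c$. This is absurd. ∎

**Lemma 2.4.** Let $I\le A$ satisfy $\alpha(I)\le I$. If $C_V(I)$ is transitive on $B/B_1$, then $I$ acts trivially on $B$.

*Proof.* Suppose that $I$ acts trivially on $B/B_m$, as it does for $m=0$. Then so does $\alpha(I)$, so $I$ acts trivially on $B_1/B_{m+1}$. The $C_V(I)$-translates of this set cover $B/B_{m+1}$. Hence $I$ acts trivially on $B/B_{m+1}$. ∎

## 3. Simple boxes

A subgroup is *locally normal* if its normalizer is open. A box is *simple* if it is infinite and every locally normal $\alpha$-subgroup is finite or open. This property is unaffected by shrinking.

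Write $\operatorname{Comm}(I)$ for the group of $g\in G$ such that $I^g$ is commensurate with $I$. The use of quasi-centralizers below follows an idea from [CRW].

**Lemma 3.1.** Let $V$ be simple with $A\ne1\ne B$.

(a) $V$ acts faithfully on $B$. In particular, $\psi$ is finite-valued.

(b) If $I$ is an infinite virtually nilpotent $\alpha$-subgroup, then $\overline{\operatorname{Comm}(I)}$ is not open.

*Proof.* (a) The kernel $N$ is normal in $V$ and lies in $A$. It acts trivially on $B_1$, so $\alpha(N)\le N$. Thus $N$ is an $\alpha$-subgroup. It is not open because $B$ is infinite, so it is finite. Since $\alpha$ contracts $N$ into itself, $N=1$.

(b) The quasi-centralizer $Q=\bigcup_kC_G(I_k)$ is $\alpha$-stable and normal in $\operatorname{Comm}(I)$. Suppose that $\overline{\operatorname{Comm}(I)}$ is open. Then $\overline Q\cap V$ is a locally normal $\alpha$-subgroup. It is infinite by Lemma 2.2(b), so it is open.

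Shrink so that $V\le\overline Q$ and $I$ is adapted. The increasing union of the groups $C_V(I_k)$ is now dense in $V$. So one of them is transitive on the finite set $B/B_1$. Lemma 2.4 and (a) give $I\cap A_k=1$. By symmetry, $I\cap B_k=1$ for large $k$. Hence $I$ is finite, a contradiction. ∎

## 4. The main step

**Proposition 4.1.** There is no simple box with $A\ne1\ne B$ in which every non-open $\alpha$-subgroup is virtually nilpotent.

Suppose throughout this section that $V$ is such a box. Since $A$ and $B$ are non-open $\alpha$-subgroups, $A_k$ and $B_k$ are nilpotent for large $k$. Hence $\mathcal A$ and $\mathcal B$ are nilpotent. Put
$$Z_i=Z(\mathcal A)\cap A_i,\qquad W=Z(\mathcal B),$$
and let $r$ be the nilpotency class of $\mathcal B$. All the groups $Z_i$ and $W\cap B_j$ are infinite.

### 4.1. An invariance principle

The first lemma adapts the classical intersection argument for minimal non-nilpotent groups.

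**Lemma 4.2.** An $\alpha$-subgroup that has infinite intersection with both $A$ and $B$ is open.

*Proof.* Order the commensurability classes of non-open $\alpha$-subgroups by inclusion up to finite index. Since $\sigma$ is bounded, each class lies below a maximal one.

Suppose that $M,M'\le V$ represent distinct maximal classes and that $I=M\cap M'$ is infinite. Choose them with $\sigma(I)$ as large as possible. The group $I$ is open in neither of them. By Lemma 3.1(b), $N=V\cap\overline{\operatorname{Comm}(I)}$ is a non-open $\alpha$-subgroup. It therefore lies below a maximal class $M''$.

For large $k$, the group $I_k$ is a proper subgroup of the nilpotent group $M_k$. So it is normalized by an element of $M_k\setminus I$, and this element lies in $N$. Hence $I$ is not open in $N\cap M$, and $\sigma(M''\cap M)>\sigma(I)$. By the choice of $I$, the groups $M''$ and $M$ are commensurate. The same holds for $M''$ and $M'$, a contradiction.

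Thus every infinite non-open $\alpha$-subgroup lies below a unique maximal class. If a non-open $\alpha$-subgroup met both $A$ and $B$ in infinite groups, one maximal class would contain both $A$ and $B$ up to finite index. That class would be open, which is impossible. ∎

**Lemma 4.3.** Let $W'\ne1$ be an $\alpha$-stable subgroup of $\mathcal B$, let $k\ge0$, and let $\Sigma\subseteq\mathcal B^d$ be closed. Suppose that, for the diagonal actions,

- $\Sigma$ is invariant under left translation by $W'$, and
- $\Sigma\cap B_j^d$ is invariant under $Z_{k-j}$ for all $j\in\mathbb Z$.

Then $\Sigma$ is invariant under left translation by $\mathcal B$.

*Proof.* Each $\alpha^n(\Sigma)$ satisfies the same hypotheses. Let $S$ be the closed subgroup of $V$ preserving all the sets $\alpha^n(\Sigma)\cap B^d$, for $n\in\mathbb Z$.

An element $v\in S\cap AB_1$ preserves all the sets $\alpha^n(\Sigma)\cap B_1^d$, so $\alpha(v)\in S$. By Lemma 2.1, $S$ is an $\alpha$-subgroup. It contains $Z_k$ and $W'\cap B$, so it is open by Lemma 4.2.

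Given $x\in\mathcal B$ and $s\in\Sigma$, choose $n$ with $\alpha^{-n}(x)\in S\cap B$ and $\alpha^{-n}(s)\in B^d$. Then $\alpha^{-n}(xs)\in\alpha^{-n}(\Sigma)$, so $xs\in\Sigma$. ∎

### 4.2. A rigidity statement for functions

Let $\mathcal F$ be the group of all functions $\mathcal B\to\mathbb R/\mathbb Z$, continuous or not. It is compact in the topology of pointwise convergence. Put $(L_xf)(b)=f(xb)$, and call the operators $L_x-1$ *derivatives*.

A *module* is a closed subgroup of $\mathcal F$ invariant under all $L_x$. It is *smooth* if its members are all right invariant under a common $B_s$. A function $f$ is *$k$-invariant* if
$$f(z\triangleright b)=f(b)\qquad\text{whenever }z\in Z_i,\ b\in B_j,\ i+j\ge k.$$

Define three closed subgroups of $\mathcal F$:

- $\mathcal I$ consists of the $0$-invariant functions that vanish on $B_1$.
- $\mathcal P$ consists of the $W$-invariant functions killed by every product of $r$ derivatives.
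- $\mathcal X$ consists of the functions all of whose left translates lie in $\mathcal I+\mathcal P$.

Both $\mathcal P$ and $\mathcal X$ are modules, and $\mathcal P\subseteq\mathcal X$. We shall prove that they are equal, and then construct an element of $\mathcal X\setminus\mathcal P$.

**Lemma 4.4.**

(a) Let $f$ be right $B_s$-invariant, and let all its left translates be $k$-invariant for a fixed $k\ge0$. Then $f$ is constant.

(b) Let $g\in\mathcal I$ and $s\ge1$. If the set $\Sigma=\{b:g\text{ is constant on }bB_s\}$ is $W$-invariant, then $g$ is right $B_s$-invariant.

(c) If $f\in\mathcal I+\mathcal P$ and $(L_w-1)f$ is constant for every $w\in W$, then $f\in\mathcal P$.

(d) Every smooth module $\mathcal Y\subseteq\mathcal X$ lies in $\mathcal P$.

*Proof.* (a) Let $\Delta$ be the closed subgroup of $\mathcal B$ generated by the sets $\delta(Z_i,B_j)$ with $i+j\ge k$. It is $\alpha$-stable, and it is non-trivial by Lemma 3.1(a). Lemma 4.3 with $\Sigma=W'=\Delta$ gives $\Delta=\mathcal B$.

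By hypothesis, $f(xb\,\delta(z,b))=f(xb)$ for every generator $\delta(z,b)$ and every $x\in\mathcal B$. The right stabilizer of $f$ is open, hence closed, so it contains $\Delta$.

(b) The set $\Sigma$ is a union of cosets of $B_s$, so it is closed. It contains $B_s$. For $j\le s$, the group $Z_{-j}$ permutes the cosets of $B_s$ in $B_j$ and preserves $g$, so it preserves $\Sigma\cap B_j$. For $j>s$ we have $\Sigma\cap B_j=B_j$. Lemma 4.3 gives $\Sigma=\mathcal B$.

(c) We may assume that $f\in\mathcal I$. By (b), $f$ is right $B_1$-invariant. So $\{(b,b'):f(b)=f(b')\}$ is closed, and Lemma 4.3 shows that it is invariant under left translation by $\mathcal B$. Hence every left translate of $f$ is $0$-invariant. By (a), $f=0$.

(d) Choose $s\ge1$ such that all members of $\mathcal Y$ are right $B_s$-invariant. Write $f\in\mathcal Y$ as $g+q$ with $g\in\mathcal I$ and $q\in\mathcal P$. The functions $g$ and $q$ are constant on exactly the same cosets of $B_s$, and $q$ is $W$-invariant. By (b), $g$ is right $B_s$-invariant.

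Fix $w\in W$, say $w\in B_t$. Choose $i_0\ge\max(0,-t)$ with $\delta(A_{i_0},w)\subseteq B_s$, and put $k=i_0+s$. We claim that
$$h=(L_w-1)f=(L_w-1)g$$
is $k$-invariant. Let $z\in Z_i$ and $b\in B_j$ with $i+j\ge k$. If $j\ge s$, then $h$ is constant on $B_j$. If $j<s$, then $i\ge i_0$, and (1) gives
$$g(bw)=g(z\triangleright(bw))=g\big((z\triangleright b)\,w\,\delta(z\triangleleft b,w)\big)=g((z\triangleright b)w).$$
Since also $g(b)=g(z\triangleright b)$ and $w$ is central, the claim follows.

The number $k$ does not depend on $f\in\mathcal Y$, and $L_w$ commutes with all $L_x$. So all left translates of $h$ are $k$-invariant. By (a), $h$ is constant. By (c), $f\in\mathcal P$. ∎

**Lemma 4.5.** $\mathcal X=\mathcal P$.

*Proof.* For a module $\mathcal Y$, let $\mathcal Y^{(s)}$ be the closed subgroup generated by all $(L_x-1)f$ with $x\in B_s$ and $f\in\mathcal Y$. Put $\partial\mathcal Y=\bigcap_s\mathcal Y^{(s)}$. This is a submodule of $\mathcal Y$, because conjugation in $\mathcal B$ is continuous and
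$$L_b(L_x-1)=(L_{x^b}-1)L_b.\tag{5}$$
The operation $\partial$ has three properties.

*(i) If $\partial\mathcal Y=0$, then $\mathcal Y$ is smooth.* Evaluation at $1$ maps the compact groups $\mathcal Y^{(s)}$ to a decreasing sequence of closed subgroups of $\mathbb R/\mathbb Z$. By compactness its intersection is trivial, so the sequence is eventually trivial. Thus, for some $s$, we have $f(x)=f(1)$ for all $x\in B_s$ and $f\in\mathcal Y$. Apply this to the left translates of $f$.

*(ii) $\partial((L_w-1)\mathcal Y)=(L_w-1)\partial\mathcal Y$ for $w\in W$.* The continuous homomorphism $L_w-1$ commutes with all $L_x$. By compactness it also commutes with closures and with decreasing intersections of closed sets.

*(iii) $\partial^r\mathcal X=0$.* Say that a module has *order at most $d$* if the restrictions of its members to $B_1$ are killed by every product of $d$ derivatives $L_x-1$ with $x\in B_1$. Members of $\mathcal I$ vanish on $B_1$, so $\mathcal X$ has order at most $r$. If $\mathcal Y$ has order at most $d\ge1$, then $\partial\mathcal Y\subseteq\mathcal Y^{(1)}$ has order at most $d-1$. A module of order at most $0$ vanishes at $1$, so it is zero.

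Suppose now that $\mathcal X\ne\mathcal P$. By (iii) there is a module $\mathcal Y\subseteq\mathcal X$ with $\mathcal Y\not\subseteq\mathcal P$ and $\partial\mathcal Y\subseteq\mathcal P$. For $w\in W$, the module $(L_w-1)\mathcal Y$ is smooth by (i) and (ii). By Lemma 4.4(d), it lies in $\mathcal P$.

Let $f\in\mathcal Y$. It follows that all $r$-fold derivatives of $f$ are $W$-invariant. Suppose that all $d$-fold derivatives are $W$-invariant, where $d\ge1$, and let $f'$ be a $(d-1)$-fold derivative. Then $(L_x-1)(L_w-1)f'=0$ for all $x\in\mathcal B$ and $w\in W$, so $(L_w-1)f'$ is constant. Lemma 4.4(c) gives $f'\in\mathcal P$. In particular $f'$ is $W$-invariant. Descending induction on $d$ yields $f\in\mathcal P$, a contradiction. ∎

### 4.3. Construction of a function in $\mathcal X\setminus\mathcal P$

**Step 1: a character on the displacements.** Fix an integer $\nu\ge1$. By Lemma 2.3, choose $l$ such that
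$$\delta(A_l,B_{r\nu})\not\subseteq B_M,\qquad\text{where } m=\psi(l),\quad M=m+\psi(m).$$
For $n\ge0$ let $E_n$ be the abstract subgroup generated by $\delta(A_l,B_n)$. These groups decrease. By (2), $E_n\lhd B_n$. By (4), $E_n\le B_{n+m}$.

There is an $n\ge0$ with
$$E_{n+\nu}\not\le[E_n,E_n](E_n\cap B_M).$$
Indeed, the lower central series $\gamma_i=\gamma_i(B)$ satisfies $[\gamma_iB_M,\gamma_iB_M]\le\gamma_{i+1}B_M$. If there were no such $n$, induction would give $E_{i\nu}\le\gamma_{i+1}B_M$. Then $E_{r\nu}\le B_M$, contrary to the choice of $l$.

Choose a homomorphism $\lambda:E_n\to\mathbb R/\mathbb Z$ that kills $E_n\cap B_M$ but not $E_{n+\nu}$. Let $u\ge n+\nu$ be the largest integer with $\lambda(E_u)\ne0$. It exists because $E_u\le B_M$ for large $u$. Define
$$\xi_a(b)=\lambda\big(\delta(a,\alpha^{-u}(b))\big)\qquad(a\in A_l,\ b\in B_{-\nu}).$$

**Step 2: properties of the functions $\xi_a$.**

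(P1) All $\xi_a$ vanish on $B_1$, but not all vanish on $B$.

This is the choice of $u$.

(P2) $\xi_a(z\triangleright b)=\xi_a(b)$ for $z\in Z_{-j}$, $b\in B_j$ and $j\ge-\nu$.

To see this, put $e=j+u\ge n$, $z'=\alpha^{-u}(z)\in Z_{-e}$ and $b'=\alpha^{-u}(b)\in B_e$. Then $y=\delta(a,b')\in B_{e+m}$ and $z'\triangleleft b'\in A_{-e}$. By (3) and (4),
$$\delta(a,z'\triangleright b')=(z'\triangleleft b')\triangleright y\in yB_{e+m+\psi(m)}\subseteq yB_M.$$
Both displacements lie in $E_n$, so $\lambda$ takes the same value on them.

(P3) For $a\in A_l$ and $b\in B_{-\nu}$, there are $a'\in A_l$ and $y\in E_n$ with
$$L_b\xi_a=\xi_{a'}+q_y\ \text{ on }B_{-\nu},\qquad\text{where } q_y(x)=\lambda\big(y^{\alpha^{-u}(x)}\big).$$

This is (2), with $y=\delta(a,\alpha^{-u}(b))$. The function $q_y$ is invariant under $W\cap B_{-\nu}$. For $x\in B_{-\nu}$ we have $(L_x-1)q_y=q_{[y,\alpha^{-u}(x)]}$, so any $r$ such derivatives kill $q_y$. Evaluating (P3) at a central element gives

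(P4) $\xi_a(wb)=\xi_a(b)+\xi_{a'}(w)$ for $w\in W\cap B_{-\nu}$.

**Step 3: non-vanishing on a fixed finite set.** Consider the following *moves*: $b\mapsto wb$ on $\mathcal B$, for $w\in W$; and $b\mapsto z\triangleright b$ on $B_j$, for $z\in Z_{-j}$ and $j\le1$. They map left cosets of $B_1$ onto left cosets of $B_1$. By Lemma 4.3, the union of the cosets reachable from $B_1$ by moves is $\mathcal B$.

Hence there is $c\ge0$, independent of $\nu$, such that each of the finitely many cosets in $B/B_1$ is reached by moves with $w\in B_{-c}$ and $j\ge-c$. Fix a finite transversal $\Omega$ for $W\cap B_1$ in $W\cap B_{-c}$.

Let $\nu\ge c$, and suppose that all $\xi_a$ vanish on $\Omega$. By (P1) and (P4), they vanish on $W\cap B_{-c}$. By (P2) and (P4), their common zero set in $B_{-c}$ is then preserved by the moves just described. It contains $B_1$, hence $B$. This contradicts (P1).

So $\xi_a(w_\nu)\ne0$ for some $a\in A_l$ and some $w_\nu\in\Omega$. Choose an integer multiple $f_\nu$ of this $\xi_a$ with $f_\nu(w_\nu)\in[1/3,2/3]$ modulo $\mathbb Z$. Extend $f_\nu$ by zero to $\mathcal B$.

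**Step 4: the limit.** Pass to a subsequence on which $w_\nu=w$ is constant, and let $f$ be a cluster point of it in $\mathcal F$. The domains $B_{-\nu}$ exhaust $\mathcal B$. Each equation defining $\mathcal I$ or $\mathcal P$ involves only finitely many points. So (P1)–(P3) and compactness show that $L_bf\in\mathcal I+\mathcal P$ for every $b\in\mathcal B$. Thus $f\in\mathcal X$.

But $f(1)=0\ne f(w)$, so $f\notin\mathcal P$. This contradicts Lemma 4.5 and proves Proposition 4.1. ∎

## 5. Proof of Theorem 1(a)

We show by induction on $\sigma(V)$ that a box with $A$ and $B$ nilpotent is virtually nilpotent. Let $V$ be a counterexample with $\sigma(V)$ minimal. Then $A\ne1\ne B$. All non-open $\alpha$-subgroups are virtually nilpotent, and so are all quotients by infinite adapted normal subgroups. By Proposition 4.1, $V$ is not simple.

Choose an infinite locally normal $\alpha$-subgroup $R$ with $\sigma(R)$ minimal. By Lemma 2.2, $Z(R_k)$ is another such subgroup for large $k$. After shrinking, we may therefore assume that $R$ is abelian, adapted and normal in $V$.

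The normal $\alpha$-subgroup $C=C_V(R)$ is not open. Otherwise $V$ would be virtually nilpotent, because $V/R$ is. Under further shrinking, $C$ remains an open subgroup of $C_V(R)$, by Lemma 2.2(a).

Shrink so that $C$ is adapted. The box $V/C$ is infinite and virtually nilpotent. By Lemma 2.2, we may assume that its centre is an infinite $\alpha$-subgroup. By Lemma 2.1 and symmetry, we may assume that this centre has infinite intersection with the image of $A$. So
$$Y=\{a\in A:[a,V]\subseteq C\}$$
is an $\alpha$-subgroup with $[Y:Y\cap C]=\infty$. The group $H=YR=Y(R\cap B)$ is also an $\alpha$-subgroup.

*Suppose that $H$ is not open.* Then it is virtually nilpotent. By Lemma 2.2, $R\cap C_V(Y_k)$ is an infinite $\alpha$-subgroup for large $k$. It is normal in $V$, since the actions of $Y$ and $V$ on $R$ commute. By minimality it is open in $R$. Thus $Y_k$ centralizes some $R_{k'}$. Lemma 2.2(a) now gives $[Y:Y\cap C]<\infty$, a contradiction.

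*Suppose that $H$ is open.* After shrinking, $Y=A$ and $B\le R$. The $\alpha$-subgroup $R\cap A$ is normal in $V$ and has infinite index in $R$. By minimality it is finite, and therefore trivial. So $B=R$ is abelian and normal, and $A$ acts on it by commuting automorphisms $a\triangleright b=aba^{-1}$. Since $C_V(R)$ is not open, $\psi$ is finite-valued. Put
$$U=\{b\in B:\delta(A_l,b)\subseteq B_{\psi(l)+\psi(\psi(l))}\text{ for all }l\ge0\}.$$
This is a closed $A$-invariant subgroup with $\alpha^{-1}(U)\le U$. It is thus a normal $\alpha$-subgroup of $V$. By Lemma 2.3 it is not open in $B$. By minimality it is finite, and therefore trivial.

On the other hand, for $a\in A_l$, $a'\in A$ and $b\in B$, commutativity and (4) give
$$\delta(a,\delta(a',b))=\delta(a',\delta(a,b))\in\delta(A,B_{\psi(l)})\subseteq B_{\psi(l)+\psi(\psi(l))}.$$
Hence $\delta(A,B)\subseteq U=1$, contradicting the finiteness of $\psi$. ∎

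## 6. Sylow subgroups and the simple factors

**Lemma 6.1.** For each prime $p$, a box $V$ has a Sylow pro-$p$ subgroup that is an $\alpha$-subgroup.

*Proof.* Work in $G\rtimes\langle t\rangle$, where $tyt^{-1}=\alpha(y)$. We first show that for $g\in V$ there is $x\in V$ with $gt=xtx^{-1}$. This uses the double coset calculus familiar from Willis's theory of tidy subgroups.

We have $VtV=AtV$. So if $(gt)^kV=at^kV$ with $a\in A$ and $k\ge0$, then
$$(gt)^{k+1}V\subseteq at^kAtV=aA_kt^{k+1}V.$$
The group $A_k$ fixes $t^jV$ for $j\le k$. Induction and compactness therefore give $a\in A$ with $(gt)^kV=at^kV$ for all $k\ge0$. Likewise there is $b\in B$ with $(gt)^{-k}V=bt^{-k}V$ for all $k\ge0$.

Since $V=AB$, we can choose $x\in aB\cap bA$. Then $(gt)^kV=xt^kV$ for all $k\in\mathbb Z$. So $(xt)^{-1}gtx$ fixes every $t^kV$, and hence lies in $\bigcap_k\alpha^k(V)=1$.

Now let $P$ be any Sylow pro-$p$ subgroup of $V$. Choose $g\in V$ with $g(\alpha(P)\cap V)g^{-1}\le P$, and take $x$ as above. Then $P'=x^{-1}Px$ satisfies $\alpha(P')\cap V\le P'$. Apply Lemma 2.1. ∎

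**Proof of Theorem 1(b).** Take $P$ as in Lemma 6.1. For large $k$, the group $P_k$ is a pro-$p$ box. Its two contraction groups are nilpotent by (C). So $P$ is virtually nilpotent by Theorem 1(a). Every compact pro-$p$ subgroup of $G$ has an open subgroup contained in a conjugate of $P$. ∎

**Proof of Theorem 2.** First let $V$ be simple. Take a prime $p$ dividing $\sigma(V)$, and take $P$ as in Lemma 6.1. It is infinite, since $[V:V_k]=\sigma(V)^k$, and it is virtually nilpotent.

For each open normal subgroup $N$ of $V$, the Frattini argument gives $V=N_V(P\cap N)\,N$. Thus $\operatorname{Comm}(P)\cap V$ is dense in $V$, as observed by Reid [Re]. Lemma 3.1(b) forces $A=1$ or $B=1$.

Say $B=1$, so that $V=A$ is open in $\mathcal A$. A closed normal $\alpha$-stable subgroup of $\mathcal A$ meets $V$ in a finite or an open subgroup. Since $\alpha$ is contractive on $\mathcal A$, that subgroup is $1$ or $\mathcal A$. So $\mathcal A$ is a simple contraction group, and (A) applies.

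For a general box $V\ne1$, choose a non-open locally normal $\alpha$-subgroup $K$ with $\sigma(K)$ maximal. After shrinking, $K$ is adapted and normal, and $V/K$ is simple. Induction applied to $K$, with further shrinking, gives a series of adapted subgroups with simple factors.

For each term $H$ of this series, $\bigcup_n\alpha^{-n}(H\cap A)$ is a closed $\alpha$-stable subgroup of $\mathcal A$ that meets $A$ in $H\cap A$. These groups form a series of $\mathcal A$. Its non-trivial factors are the $S_i$ on which $\alpha$ contracts. The same argument applies to $\mathcal B$. ∎

**Proof of Corollary 4.** A Lie group over a local field of residue characteristic $p$ has an open pro-$p$ subgroup, so Theorem 1(b) applies.

In a non-discrete compactly generated topologically simple group, no infinite Sylow subgroup of a compact open subgroup is virtually solvable [CRW, §1.2]. But an infinite box has an infinite Sylow subgroup, and this is virtually nilpotent. ∎

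## 7. Proof of Theorem 3

**Lemma 7.1.** Let $V$ be a box and $T\lhd V$ a closed subgroup of finite exponent, with $B\le T$ and $V/T\cong\mathbb Z_p^d$. Then $V$ has an open subgroup $T\times J$ with $J\cong\mathbb Z_p^d$.

*Proof.* Apply (B) to $\mathcal A$. Let $e_0$ be the exponent of $\operatorname{tor}(\mathcal A)$, and put $I=A\cap\operatorname{div}(\mathcal A)$. Then $I$ is closed and torsion-free, $\alpha(I)\le I$, and $I$ contains all $e_0$-th powers of elements of $A$. Hence $I\cap T=1$, the group $IT$ is open, and $I\cong\mathbb Z_p^d$.

Let $P\ge I$ be a Sylow pro-$p$ subgroup of $V$. By Theorem 1(b), there is an open normal subgroup $N\le AB_1$ of $V$ with $P\cap N$ nilpotent, of class $c$ say. The commutator subgroup of $P\cap N$ lies in $T$. By the Hall–Petresco formula, $x\mapsto x^e$ is an endomorphism of $P\cap N$ for $e=c!\exp(T)$.

Its image $E$ contains an open subgroup of $I$. Also $E\cap T=1$, because $V/T$ is torsion-free. The group $N_V(P\cap N)$ normalizes $E$, so
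$$[N_V(P\cap N),E]\le E\cap T=1.$$
By the Frattini argument, $N_V(P\cap N)$ is transitive on $V/AB_1=B/B_1$.

Choose $k\ge0$ with $I'=\alpha^k(I)\le E$. By Lemma 2.4, $I'$ acts trivially on $B$, so all its $V$-conjugates lie in $A$. For $x\in I'$ and $y\in T$ we get $(x^{e_0})^y=(x^y)^{e_0}\in I$. Hence $[x^{e_0},y]\in I\cap T=1$. Take $J=\{x^{e_0}:x\in I'\}$. ∎

We use three standard facts about compact $p$-adic analytic groups [DDMS]. The class is closed under extensions and quotients. The automorphism group of an analytic pro-$p$ group belongs to it. Each member has an open torsion-free pro-$p$ subgroup.

Call a profinite group *split* if it has the form stated in Theorem 3. We show by induction on $\sigma(V)$ that every box has a split open subgroup.

Let $V\ne1$. After shrinking, take an adapted normal subgroup $K$ with $V/K$ simple. By induction and further shrinking, $K$ is open in a split group $T^*\times D^*$, where $T^*$ is the torsion factor.

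Let $T=K\cap T^*$, the set of torsion elements of $K$. Let $D$ be the closed subgroup generated by the $\exp(T^*)$-th powers in $K$. Then $D$ is open in $D^*$ and is the product of its Sylow subgroups $D_q$. By their descriptions, $T$ and $D$ are normal $\alpha$-subgroups of $V$. The split group $T\times D$ is open in $K$. By the description of simple boxes in §6, there are two cases.

*Case 1: $V/K$ embeds in a power of a finite group.* Then $V/D$ is locally finite, of finite exponent $e$ say. Put $C=C_V(D)$. The group $V/CD$ has finite exponent and embeds in $\prod_q\operatorname{Out}(D_q)$, so it is finite.

The quotient $C/Z(D)$ is locally finite and $Z(D)$ is central in $C$. By Schur's theorem, $[C,C]$ is torsion. So the torsion elements of $C$ form a subgroup $T'$, and $C/T'$ is torsion-free abelian. Since $D$ is torsion-free, $T'=\{x\in C:x^e=1\}$. Thus $T'$ is closed, and it embeds in $V/D$.

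The $e$-th power map embeds $C/T'$ in the image of $Z(D)$. Hence $C/T'$ is topologically finitely generated. Its quotient $C/T'Z(D)$ has finite exponent, so it is finite. Therefore $T'\times D$ is a split open subgroup of $V$.

*Case 2: $V/K\cong\mathbb Z_p^d$.* By symmetry we may assume that $B\le K$. Shrink so that $D$ is adapted. Lemma 7.1 applies to a sufficiently small box in $V/D$ and its intersection with the image of $T$.

We obtain an open subgroup $T'\le T$ and a closed subgroup $D'\ge D$ with $D'/D\cong\mathbb Z_p^d$, whose images form an open direct product in $V/D$. Then $T'\cap D'=1$ and $[T',D']\le T\cap D=1$. So $T'\times D'$ is open in $V$.

A Sylow pro-$p$ subgroup of $D'$ is an extension of $D_p$ by $\mathbb Z_p^d$, so it is torsion-free and $p$-adic analytic. By Theorem 1(b), it has an open nilpotent subgroup $P$. For $q\ne p$, the group $\operatorname{Aut}(D_q)$ is virtually pro-$q$, so we may take $P$ to centralize all these $D_q$. Then
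$$T'\times P\times\prod_{q\ne p}D_q$$
is a split open subgroup of $V$. ∎
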